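# THE OPTIMAL RATE OF MONTE CARLO INTEGRATION FOR LIPSCHITZ FUNCTIONALS OF GAUSSIAN PROCESSES

Claude

*Autonomous unpublished manuscript*

We determine the order of the minimal error of randomized algorithms that integrate Lipschitz functionals using $n$ function values. For Wiener measure and the uniform norm it is $n^{-1/2}(\log n)^{-3/2}$. The result covers fractional Brownian motions, scalar diffusions and Gaussian measures on a Hilbert space with regularly varying eigenvalues of index less than $-1$.

**1. Introduction.** The complexity theory of Monte Carlo integration goes back to Bakhvalov (1959). For Lipschitz functions on $[0,1]^d$, he showed that the best error attainable from $n$ function values is of order $n^{-1/d}$ for deterministic algorithms and $n^{-1/2-1/d}$ for randomized ones. An account of the finite-dimensional theory is given by Novak (1988).

The corresponding problem on path space was studied by Creutzig, Dereich, Müller-Gronbach and Ritter (2009). They solved the deterministic case and located the randomized error within a factor $\log n$. We know of no later work that closes this gap. We close it for a class of processes that includes Brownian motion in the uniform norm.

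Let $X$ be a random vector with distribution $P$ in a real separable Banach space $(B,\|\cdot\|)$. Let $\mathcal F$ be the class of $1$-Lipschitz functionals $f:B\to\mathbb R$, and put $S(f)=\mathbb Ef(X)$. A randomized algorithm evaluates $f$ successively at points of $B$. Its nodes, stopping rule and output depend measurably on a random seed and on the values already seen. We allow at most $n$ evaluations on average for each $f\in\mathcal F$. The minimal errors for integration and for recovery of $f$ are

$$
(1.1)\qquad r_n=\inf_{\widehat S}\sup_{f\in\mathcal F}\big(\mathbb E|S(f)-\widehat S(f)|^2\big)^{1/2},\qquad
a_n=\inf_{\widehat f}\sup_{f\in\mathcal F}\big(\mathbb E\|f-\widehat f\|_{L^2(P)}^2\big)^{1/2}.
$$

The benchmark is the $n$th quantization error

$$
(1.2)\qquad e_n=\inf\Big\{\mathbb E\min_{a\in\alpha}\|X-a\|:\alpha\subset B,\ 1\le|\alpha|\le n\Big\},
$$

which gives the order of the minimal error of deterministic integration. Creutzig et al. (2009) treat diffusions and Gaussian measures with a regular small ball function. For these they prove

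$$
(1.3)\qquad c\,\frac{e_n}{\sqrt n\,\log n}\le r_n\le C\,\frac{e_n}{\sqrt n},
$$

the first inequality along a subsequence. The upper bound comes from using a quantizer as a control variate. For variance reduction of this kind, see also Pagès and Printems (2005) and Corlay and Pagès (2015).

In Bakhvalov's finite-dimensional setting the right-hand side of (1.3) is the true order. We show that on path space it is the left-hand side, and that it holds along the whole sequence (Theorem 2.1). Thus a Lipschitz functional can be recovered in $L^2(P)$ more accurately, by a factor $\log n$, than its argument can be quantized.

The plan of the proof is taken from Luschgy and Pagès (2004). To find the sharp quantization rate, they cut a Gaussian series into blocks, use an estimate for a standard Gaussian block that is uniform in the rate, and allocate the available $\log n$ nats among the blocks. We apply this scheme to the functional instead of the path. Each block receives a space of polynomials in place of a codebook, and the product codebook becomes a tensor product.

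The block estimate that this requires is our main tool (Theorem 2.2). It is a dimension-free Jackson inequality for functions whose gradient is controlled in $\ell^1$. Hermite approximation of Lipschitz maps on a Hilbert space, based on the Gaussian Poincaré inequality, was developed by Adcock, Griebel and Maier (2024). Krieg (2019) showed how to turn approximation bounds into optimal Monte Carlo methods. For Hilbert norms these ideas give another route to our upper bound, but for the uniform norm the Poincaré inequality gains only a factor $\sqrt{\log n}$. Other consequences of $\ell^1$ bounds on gradients appear in Keller, Mossel and Sen (2012) and Austin (2016).

Section 2 describes the algorithm and states the results. Examples follow in Section 3 and proofs in Section 4. Logarithms are natural, $[x]$ is the integer part of $x$, and $C$ denotes constants that do not depend on $n$ or $f$.

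**2. Statement of results.** We write $x_n\preceq y_n$ if $x_n\le Cy_n$ for all large $n$, and $x_n\asymp y_n$ if also $y_n\preceq x_n$. Let $\mathcal F_0=\{f\in\mathcal F:f(0)=0\}$. Fix a continuous function $\sigma:[1,\infty)\to(0,\infty)$ that is regularly varying at infinity with index $-\beta<0$. We use two conditions.

(A) There is an almost surely convergent series in a separable Banach space $B_0$,

$$
G=\sum_{k\ge0}\sum_{j=1}^{d_k}Z_{kj}u_{kj},\qquad 1\le d_k\le C2^k,
$$

with i.i.d. $\mathcal N(0,1)$ coefficients $Z=(Z_{kj})$, such that

$$
(2.1)\qquad \Big\|\sum_{j=1}^{d_k}c_ju_{kj}\Big\|_{B_0}\le C\sigma(2^k)\max_j|c_j|,\qquad k\ge0,\ c\in\mathbb R^{d_k}.
$$

Moreover $X=\Theta(G)$, where $\Theta:B_0\to B$ is continuously differentiable, $\mathbb E\|D\Theta(G)\|^2<\infty$ and $\mathbb E\|X\|^4<\infty$.

(B) $e_n\asymp\sigma(\log n)$.

In the Gaussian examples $\Theta$ is the identity or an inclusion, and the moment conditions are automatic.

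We first define the algorithm. Let $h_0,h_1,\ldots$ be the orthonormal Hermite polynomials. For $\nu\in\mathbb N_0^d$ put

$$
h_\nu(z)=\prod_{j=1}^dh_{\nu_j}(z_j),\qquad w(\nu)=\sum_{j=1}^d\nu_j^{1/3}.
$$

For $l\in\mathbb N$, allocate to the $k$th block the budget

$$
(2.2)\qquad T_k=\begin{cases}2^l\,2^{2\beta(l-k)},&k<l,\\ 2^l\,2^{-\beta(k-l)/2},&k\ge l.\end{cases}
$$

Let $\Gamma_l$ be the set of sequences $\nu=(\nu^{(k)})_{k\ge0}$ with $\nu^{(k)}\in\mathbb N_0^{d_k}$ and $w(\nu^{(k)})<T_k$ for every $k$. These sets are finite, since $T_k\to0$ as $k\to\infty$, and they increase without bound as $l\to\infty$. For such $\nu$, let $h_\nu(Z)$ be the product of the polynomials $h_{\nu^{(k)}}$ evaluated at the respective blocks of $Z$.

Let $n$ be large and $m=[(n-1)/2]$. Let $l(m)$ be the largest $l$ with $|\Gamma_l|\le\sqrt m$. One evaluation at the origin reduces the problem to $f\in\mathcal F_0$. Take independent copies $(Z^i,X^i)$, $1\le i\le2m$, of $(Z,X)$ and set

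$$
(2.3)\qquad \widehat c_\nu=\frac1m\sum_{i=1}^mf(X^i)\mathbf 1_{\{\|X^i\|\le m^{1/8}\}}h_\nu(Z^i),\qquad \widehat g=\sum_{\nu\in\Gamma_{l(m)}}\widehat c_\nu h_\nu,
$$

$$
(2.4)\qquad \widehat S_n(f)=\widehat c_0+\frac1m\sum_{i=m+1}^{2m}\big(f(X^i)-\widehat g(Z^i)\big).
$$

THEOREM 2.1. (a) *Upper bounds. Under* (A),

$$
r_n\preceq\frac{\sigma(\log n)}{\sqrt n\,\log n},\qquad a_n\preceq\frac{\sigma(\log n)}{\log n}.
$$

*The first bound is achieved by $\widehat S_n$.*

(b) *Lower bounds. Under* (B), *the reverse estimates hold. Hence, under* (A) *and* (B),

$$
r_n\asymp\frac{e_n}{\sqrt n\,\log n},\qquad a_n\asymp\frac{e_n}{\log n}.
$$

REMARK 2.1. (i) The estimator $\widehat S_n$ is unbiased and linear in $f$. It needs no precomputed codebook or weights. Apart from the origin, its nodes are independent samples from $P$, whereas the lower bound allows adaptive nodes anywhere in $B$.

(ii) The theorem does not cover every measure to which (1.3) applies. We leave open the upper bound for Gaussian measures without an expansion of type (2.1), and for general systems of stochastic differential equations.

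The next result is the block estimate. Let $\gamma_d=\mathcal N(0,I_d)$ and $|\nabla g|_1=\sum_j|\partial_jg|$. Let $g_\nu=\int gh_\nu\,d\gamma_d$ denote the Hermite coefficients of $g$.

THEOREM 2.2. *There is a universal constant $K$ such that, for every $d\in\mathbb N$, every $T>0$ and every locally Lipschitz $g\in L^2(\gamma_d)$,*

$$
(2.5)\qquad \sum_{w(\nu)\ge T}g_\nu^2\le\frac K{T^2}\int|\nabla g|_1^2\,d\gamma_d.
$$

REMARK 2.2. (i) The case $T=d$ explains the factor $\log n$. There are only $e^{O(d)}$ indices with $w(\nu)<d$ (Lemma 4.1). They suffice to approximate any function that is $1$-Lipschitz for $\ell^\infty$ with error $O(1/d)$. The Poincaré inequality gives $O(1/\sqrt d)$ for the polynomials of total degree less than $d$. A codebook of size $e^{O(d)}$ gives an error of constant order.

(ii) The power $T^{-2}$ is optimal. For $g(z)=d^{-1}\sin(z_1+\cdots+z_d)$ we have $|\nabla g|_1\le1$. Also $g_\nu^2=d^{-2}\prod_j(e\,\nu_j!)^{-1}$ whenever $\sum_j\nu_j$ is odd. By the law of large numbers for Poisson variables, the left side of (2.5) at $T=d/2$ is of order $d^{-2}$.

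The recovery bound is stable under noise. Consider observations $(X^i,Y^i)$, $1\le i\le n$, with $Y^i=f(X^i)+\xi^i$. The $X^i$ are i.i.d. with law $P$. The $\xi^i$ are i.i.d., centered, square integrable and independent of the $X^i$.

COROLLARY 2.3. *Assume* (A) *and* (B). *In this regression model,*

$$
\inf_{\widehat f}\sup_{f\in\mathcal F_0}\mathbb E\|f-\widehat f\|_{L^2(P)}^2\asymp\Big(\frac{e_n}{\log n}\Big)^2.
$$

This may be compared with estimation at a single point, where the rates are governed by small ball probabilities [see Mas (2012)].

We also obtain a bound on every increment of the quantization error. It does not follow from the asymptotics of $e_n$ alone.

COROLLARY 2.4. *Assume* (A) *and* (B). *Then $e_{n-1}-e_n\preceq e_n/(n\log n)$.*

**3. Examples.** In 3.1, 3.2 and 3.4, $B$ is either $C[0,1]$ or $L^p[0,1]$ with $1\le p<\infty$, and $B_0=C[0,1]$.

3.1. *Brownian motion.* In the Lévy–Ciesielski expansion, the $2^k$ Schauder functions of level $k$ have disjoint interiors of support and height $2^{-k/2-1}$. Adding the linear term to block $0$, we obtain (A) with $\sigma(x)=x^{-1/2}$. Condition (B) is the case $\beta=1/2$ of (3.2) below. Therefore

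$$
(3.1)\qquad r_n\asymp n^{-1/2}(\log n)^{-3/2},\qquad a_n\asymp(\log n)^{-3/2}.
$$

The upper bound in (1.3) is $n^{-1/2}(\log n)^{-1/2}$ in this case.

3.2. *Fractional Brownian motions.* Let $X$ have Hurst index $\beta\in(0,1)$. By Dereich and Scheutzow (2006),

$$
(3.2)\qquad e_n\asymp(\log n)^{-\beta}.
$$

To verify (A) we use the expansion of Meyer, Sellan and Taqqu (1999) [see also Ayache and Taqqu (2003)]. There is a Schwartz function $\Psi$ such that

$$
X=\sum_{k,j\in\mathbb Z}Z_{kj}v_{kj},\qquad v_{kj}(t)=2^{-k\beta}\big(\Psi(2^kt-j)-\Psi(-j)\big),
$$

with almost sure convergence in $C[0,1]$. The terms are independent and symmetric, so they may be rearranged.

For $k\ge0$, put the terms with $|j|\le2^{k+1}$ in block $k$. They satisfy (2.1) with $\sigma(x)=x^{-\beta}$, because $\sup_s\sum_j|\Psi(s-j)|<\infty$. The other terms satisfy

$$
\|v_{kj}\|_\infty\le C|j|^{-8}\quad(k\ge0,\ |j|>2^{k+1}),\qquad
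\|v_{kj}\|_\infty\le C2^{k(1-\beta)}(1+|j|)^{-8}\quad(k<0).
$$

The square roots of these norms are summable. We may therefore list these terms as $v_1,v_2,\ldots$ with $\|v_i\|_\infty\le Ci^{-2}$. Add those with $2^k\le i<2^{k+1}$ to block $k$. Their contribution to (2.1) is at most $C2^{-k}\max_j|c_j|$. Thus (A) holds, and

$$
(3.3)\qquad r_n\asymp n^{-1/2}(\log n)^{-1-\beta}.
$$

3.3. *Gaussian measures on a Hilbert space.* Let $X$ be centered Gaussian with ordered covariance eigenvalues $\lambda_j\sim\varphi(j)$. Here $\varphi$ is continuous, decreasing and regularly varying with index $-b<-1$. Group the Karhunen–Loève terms with $2^k\le j<2^{k+1}$. Orthogonality gives (A) with $\sigma(x)=(x\varphi(x))^{1/2}$.

Theorem 2.2 of Luschgy and Pagès (2004) gives this same order $\sigma(\log n)$ for the quadratic quantization error, so $e_n\preceq\sigma(\log n)$. For the converse, project onto the first $d$ eigenvectors and bound the density by its maximum. This gives, for every $a\in B$,

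$$
\mathbb P(\|X-a\|\le\varepsilon)\le\big(e\varepsilon^2/(d\lambda_d)\big)^{d/2}.
$$

Take $d=[\log 2n]+1$ and $\varepsilon^2=e^{-3}d\lambda_d$. Then $n$ balls of radius $\varepsilon$ have total mass at most $1/2$, so $e_n\ge\varepsilon/2$. This proves (B), and

$$
(3.4)\qquad r_n\asymp\Big(\frac{\varphi(\log n)}{n\log n}\Big)^{1/2}.
$$

For the Brownian sheet in $L^2([0,1]^q)$, where $\lambda_j\sim cj^{-2}(\log j)^{2(q-1)}$, the order is $n^{-1/2}(\log n)^{-3/2}(\log\log n)^{q-1}$.

3.4. *Scalar diffusions.* Let $X$ solve the Stratonovich equation

$$
dX_t=b(X_t)\,dt+v(X_t)\circ dW_t,\qquad X_0=x_0.
$$

Assume that $b,v$ are smooth, that $b',v',v''$ and $vv''$ are bounded, and that $v(x_0)\ne0$. Geometric Brownian motion is included. Under these assumptions $e_n\asymp(\log n)^{-1/2}$ [Creutzig et al. (2009)].

Let $\phi(y,s)$ be the flow of $v$ at time $s$. By Doss (1977) and Sussmann (1978), $X_t=\phi(Y_t,W_t)$, where

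$$
\dot Y_t=F(Y_t,W_t),\qquad Y_0=x_0,\qquad F=(b\circ\phi)/\partial_y\phi.
$$

The function $F$ is smooth and has linear growth in $y$, locally uniformly in $s$. Hence $X=\Theta(W)$ for a continuously differentiable map $\Theta$ on $C[0,1]$. We have $\partial_sF=((vb'-v'b)\circ\phi)/\partial_y\phi$, so variation of constants gives

$$
(D\Theta(W)u)_t=v(X_t)u_t+J_t\int_0^tJ_s^{-1}(vb'-v'b)(X_s)u_s\,ds,
$$

where

$$
J_t=\frac{\partial X_t}{\partial x_0}=\exp\Big(\int_0^t(b'+\tfrac12vv'')(X_s)\,ds+\int_0^tv'(X_s)\,dW_s\Big).
$$

The suprema of $|X|$, $J$ and $J^{-1}$ have moments of all orders, and therefore so does $\|D\Theta(W)\|$. Condition (A) follows from 3.1, and (3.1) holds for $X$.

**4. Proofs of results.** We begin with the block estimate. The rotation in Step 1 is the classical argument of Maurey and Pisier [see Pisier (1986) and Ledoux (1994)]. We apply it to one coordinate at a time and to the signed square of the function.

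PROOF OF THEOREM 2.2. Write $\|\cdot\|_2$ for the norm of $L^2(\gamma_d)$, and put

$$
\|g\|_*=\big\||\nabla g|_1\big\|_2,\qquad \mathcal E(g)=\sum_\nu w(\nu)g_\nu^2.
$$

We may assume $\|g\|_*<\infty$. Then $g$ lies in the Gaussian Sobolev space $W^{1,2}(\gamma_d)$, in which polynomials are dense. Both sides of (2.5) are continuous on that space. It is therefore enough to treat polynomials.

STEP 1. We show that, with a universal constant $K_0$, every polynomial $p$ satisfies

$$
(4.1)\qquad \mathcal E(p)\le K_0\|p\|_2\|p\|_*.
$$

Let $V$ have law $\gamma_d$ and let $V'$ be an independent $\mathcal N(0,1)$ variable. Obtain $V^{j,\theta}$ from $V$ by replacing $V_j$ with $V_j\cos\theta+V'\sin\theta$. Put $\theta(t)=\arccos e^{-t}$, so that $\theta(t)\le\min\{\sqrt{2t},\pi/2\}$. Mehler's formula gives

$$
\sum_\nu(1-e^{-t\nu_j})p_\nu^2=\tfrac12\mathbb E\big(p(V)-p(V^{j,\theta(t)})\big)^2.
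$$

For real $x,y$ we have $(x-y)^2\le2\big|x|x|-y|y|\big|$. Hence the right side is at most $\mathbb E|q(V)-q(V^{j,\theta(t)})|$, where $q=p|p|$ is continuously differentiable.

For each $\theta$, the variable $-V_j\sin\theta+V'\cos\theta$ is standard normal and independent of $V^{j,\theta}$, which has law $\gamma_d$. Differentiating in $\theta$ and integrating, we obtain

$$
\mathbb E|q(V)-q(V^{j,\theta(t)})|\le\theta(t)\,\mathbb E|\partial_jq(V)|=2\theta(t)\,\mathbb E|p(V)\,\partial_jp(V)|.
$$

Sum over $j$ and apply the Cauchy–Schwarz inequality. This yields

$$
\sum_\nu\sum_j(1-e^{-t\nu_j})p_\nu^2\le2\theta(t)\|p\|_2\|p\|_*.
$$

Now $x^{1/3}=c\int_0^\infty(1-e^{-tx})t^{-4/3}\,dt$ for $x\ge0$, with a constant $c>0$. Since $\int_0^\infty\theta(t)t^{-4/3}\,dt<\infty$, integration in $t$ proves (4.1).

STEP 2. For $s>0$, define $Q_s$ on polynomials by $Q_sh_\nu=e^{-sw(\nu)}h_\nu$. We show that

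$$
(4.2)\qquad \|Q_sp\|_*\le\|p\|_*.
$$

For $t\in[0,\infty)^d$, let $U_t$ run the Ornstein–Uhlenbeck semigroup for time $t_j$ in coordinate $j$. This operator is positive, is a contraction of $L^2(\gamma_d)$, and satisfies

$$
U_th_\nu=e^{-\sum_jt_j\nu_j}h_\nu,\qquad \partial_jU_tp=e^{-t_j}U_t\partial_jp.
$$

Thus $|\nabla U_tp|_1\le U_t|\nabla p|_1$, and so $\|U_tp\|_*\le\|p\|_*$.

The function $x\mapsto\exp(-sx^{1/3})$ is the Laplace transform of a positive stable law. If $\tau_1,\ldots,\tau_d$ are independent with this law, then $Q_s=\mathbb EU_\tau$. Inequality (4.2) follows by convexity.

STEP 3. Let $g$ be a polynomial with $\|g\|_*\le1$. Set

$$
R(T)=\sum_{w(\nu)\ge T}g_\nu^2,\qquad M=\sup_{T>0}T^2R(T).
$$

Then $M<\infty$, because $g$ has finitely many nonzero coefficients. Fix $T>0$ and let $p=(I-Q_{1/T})^2g$. By (4.2), $\|p\|_*\le4$. Furthermore,

$$
\|p\|_2^2\le\sum_\nu\min\{1,w(\nu)/T\}^4g_\nu^2=\frac4{T^4}\int_0^Tu^3R(u)\,du\le\frac{2M}{T^2}.
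$$

On the other hand, keeping only the terms with $w(\nu)\ge T$ gives

$$
\mathcal E(p)\ge(1-e^{-1})^4\,T\,R(T).
$$

Inserting these three bounds in (4.1), we get

$$
T^2R(T)\le4K_0(1-e^{-1})^{-4}\sqrt{2M}.
$$

Taking the supremum over $T$ yields $M\le32K_0^2(1-e^{-1})^{-8}$. The theorem follows by homogeneity. $\square$

The next lemma bounds the rate spent on one block.

LEMMA 4.1. *For $d\in\mathbb N$, $T>0$ and $\eta\in(0,1)$,*

$$
\log\big|\{\nu\in\mathbb N_0^d:w(\nu)<T\}\big|\le\frac4{\eta(1-\eta)}\,d^{1-\eta}T^\eta.
$$

PROOF. For $T\le1$ the set is $\{0\}$, so assume $T>1$ and put $t=[T]$. An integer $x\ge0$ is determined by $y=[x^{1/3}]$ and by its three digits in base $y+1$, all taken to be zero if $x=0$. Each of these four integers is at most $x^{1/3}$.

Thus a vector $\nu$ with $w(\nu)<T$ is determined by four vectors in $\mathbb N_0^d$, each with coordinate sum at most $t$. There are $\binom{d+t}d$ vectors with this property, and

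$$
\log\binom{d+t}d\le d\log(1+t/d)+t\log(1+d/t).
$$

Apply $\log(1+x)\le x^\eta/\eta$ to the first term, and the same inequality with $1-\eta$ in place of $\eta$ to the second. $\square$

We now combine the blocks. For $f\in\mathcal F$, write $f(X)=g(Z)$. Let $\Pi_l$ be the orthogonal projection onto the span of $\{h_\nu:\nu\in\Gamma_l\}$ in $L^2$ of the law of $Z$. From here on $\|\cdot\|_2$ is the norm of that space.

LEMMA 4.2. *Assume* (A). *For every $l\in\mathbb N$ and $f\in\mathcal F$,*

$$
\log|\Gamma_l|\le C2^l,\qquad \|g-\Pi_lg\|_2\le C2^{-l}\sigma(2^l).
$$

PROOF. The set $\Gamma_l$ is a product over the blocks, so we may add the bounds of Lemma 4.1. For $k=l+i$ with $i\ge0$,

$$
d_k^{1-\eta}T_k^\eta\le C2^l\,2^{i(1-\eta-\eta\beta/2)}.
$$

This is summable in $i$ if we fix $\eta\in((1+\beta/2)^{-1},1)$. For $k=l-i$ with $i\ge1$,

$$
d_k^{1-\eta}T_k^\eta\le C2^l\,2^{-i(1-\eta-2\eta\beta)}.
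$$

This is summable if we fix $\eta\in(0,(1+2\beta)^{-1})$. The first assertion follows.

For almost all values of the other blocks, $g$ is a locally Lipschitz, square integrable function of the $k$th block. Let $\nabla_kg$ be its gradient in that block. Since $f$ is $1$-Lipschitz, (2.1) gives, almost surely,

$$
|\nabla_kg|_1=\sup_{\max_j|c_j|\le1}\langle\nabla_kg,c\rangle\le C\sigma(2^k)\|D\Theta(G)\|.
$$

Apply Theorem 2.2 in this block and integrate over the others. By Parseval's identity,

$$
\sum_{\nu:\,w(\nu^{(k)})\ge T_k}g_\nu^2\le C\,\frac{\sigma(2^k)^2}{T_k^2},
$$

where $\nu$ ranges over finitely supported multi-indices. Every such index outside $\Gamma_l$ occurs in at least one of these sums.

Potter's bounds [Bingham, Goldie and Teugels (1987), Theorem 1.5.6] give

$$
\frac{\sigma(2^k)}{\sigma(2^l)}\le C\begin{cases}2^{5\beta(l-k)/4},&k<l,\\2^{-3\beta(k-l)/4},&k\ge l.\end{cases}
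$$

By (2.2), it follows that

$$
\sigma(2^k)/T_k\le C2^{-l}\sigma(2^l)\,2^{-\beta|k-l|/4}.
$$

Summing the squares over $k$ proves the second assertion. $\square$

For the lower bound we use the Voronoi bumps of Creutzig et al. (2009) and Bakhvalov's random signs. Collecting the bumps into groups removes the need for a subsequence.

LEMMA 4.3. *Assume $\mathbb E\|X\|<\infty$. For all integers $n\ge1$ and $N>4n$,*

$$
\min\{\sqrt n\,r_n,\ a_n\}\ge\tfrac1{16}N(e_{N-1}-e_N).
$$

*The same holds if $\mathcal F$ is replaced by $\mathcal F_0$ in* (1.1).

PROOF. We may assume $e_{N-1}>e_N$. Let $0<\delta<e_{N-1}-e_N$. Choose distinct points $x_1,\ldots,x_N$ with $\mathbb E\min_i\|X-x_i\|\le e_N+\delta$, and put

$$
b_i(x)=\tfrac12\Big(\min_{j\ne i}\|x-x_j\|-\|x-x_i\|\Big)_+.
$$

These functions are $1$-Lipschitz, and the open sets $\{b_i>0\}$ are disjoint. Also

$$
2S(b_i)=\mathbb E\min_{j\ne i}\|X-x_j\|-\mathbb E\min_j\|X-x_j\|\ge e_{N-1}-e_N-\delta.
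$$

At least $N-1$ of the $b_i$ vanish at the origin. From these, form $4n$ disjoint groups, each of size $[(N-1)/(4n)]\ge N/(8n)$. Let $f_1,\ldots,f_{4n}$ be the sums over the groups. Then

$$
S(f_i)\ge s:=\frac N{16n}(e_{N-1}-e_N-\delta).
$$

For any signs $\varepsilon_i$, the function $f_\varepsilon=\sum_i\varepsilon_if_i$ belongs to $\mathcal F_0$. Indeed, suppose that $b_i(x)>0$ and $b_j(y)>0$ with $i\ne j$. By connectedness, the segment from $x$ to $y$ contains a point $z$ where both bumps vanish. Hence

$$
b_i(x)+b_j(y)\le\|x-z\|+\|z-y\|=\|x-y\|.
$$

For any other pair of points, at most one bump is involved.

Choose the signs independently and uniformly, and independently of the seed of the algorithm. Each evaluation reveals at most one sign. Given the seed and all observed values, the unrevealed signs remain independent and uniform. By Markov's inequality, with probability at least $1/2$ the algorithm makes at most $2n$ evaluations. On this event at least $2n$ signs are unrevealed.

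The conditional variance of $S(f_\varepsilon)$ is then at least $2ns^2$, so $r_n^2\ge ns^2$. For recovery, note that $\frac12(|f_i-\widehat f|+|f_i+\widehat f|)\ge f_i$. Each unrevealed sign therefore contributes at least $s$ to the conditional mean of $\|f_\varepsilon-\widehat f\|_{L^1(P)}$. Thus $a_n\ge ns$. Let $\delta\to0$. $\square$

PROOF OF THEOREM 2.1. (a) Let $f\in\mathcal F_0$, so that $|f(x)|\le\|x\|$. Put $l=l(m)$ and $g'=g\mathbf 1_{\{\|X\|>m^{1/8}\}}$. Then

$$
\|g'\|_2^2\le m^{-1/4}\,\mathbb E\|X\|^4.
$$

The coefficient $\widehat c_\nu$ in (2.3) has mean $(g-g')_\nu$ and variance at most $m^{-3/4}$. By orthogonality,

$$
\mathbb E\|g-\widehat g\|_2^2\le\|g-\Pi_lg\|_2^2+\|g'\|_2^2+|\Gamma_l|\,m^{-3/4}\le\|g-\Pi_lg\|_2^2+Cm^{-1/4}.
$$

Since $|\Gamma_{l+1}|>\sqrt m$, Lemma 4.2 shows that $\log m\preceq2^l$. The function $\sigma(x)/x$ is regularly varying with negative index. Hence the second assertion of Lemma 4.2 and Potter's bounds give

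$$
(4.3)\qquad \sup_{f\in\mathcal F_0}\mathbb E\|g-\widehat g\|_2^2\preceq\Big(\frac{\sigma(\log n)}{\log n}\Big)^2.
$$

Here the term $m^{-1/4}$ has been absorbed, because the right side is bounded below by a negative power of $\log n$.

Keeping the coefficients $\widehat c_\nu$ fixed, define $\widehat f(x)=\mathbb E(\widehat g(Z)\mid X=x)$. Conditional expectation is a contraction, so $\|f-\widehat f\|_{L^2(P)}\le\|g-\widehat g\|_2$. This proves the bound on $a_n$.

Given the first $m$ samples, $\widehat g(Z)$ has mean $\widehat c_0$. Thus (2.4) has conditional mean $S(f)$ and conditional variance at most $\|g-\widehat g\|_2^2/m$. Together with (4.3), this proves the bound on $r_n$. The number of evaluations, including the one at the origin, is $2m+1\le n$.

(b) By (B) and regular variation, there is an integer $\kappa\ge2$ such that $L=(4n)^\kappa$ satisfies $e_L\le e_{4n}/2$ for all large $n$. Lemma 4.3 gives

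$$
\frac{e_{4n}}2\le\sum_{N=4n+1}^L(e_{N-1}-e_N)\le16\min\{\sqrt n\,r_n,a_n\}\sum_{N=4n+1}^L\frac1N.
$$

The last sum is at most $\kappa\log4n$, and $e_{4n}\asymp\sigma(\log n)$. Both lower bounds follow, and they hold already over $\mathcal F_0$. $\square$

It remains to prove the corollaries.

PROOF OF COROLLARY 2.3. A randomized algorithm with exact values can simulate both the design and the noise. The lower bound therefore follows from Theorem 2.1(b) over $\mathcal F_0$.

For the upper bound, draw $Z^i$ from the conditional law of $Z$ given $X=X^i$. Replace $f(X^i)$ by $Y^i$ in (2.3). The means of the coefficients are unchanged, and their variances increase by at most $\mathbb E(\xi^1)^2/m$. Thus (4.3) remains valid, and we define $\widehat f$ as before. Averaging $\widehat f$ over the auxiliary draws gives an estimator that depends only on the data and has no larger risk. $\square$

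PROOF OF COROLLARY 2.4. Apply Lemma 4.3 with $N\ge5$ and $n=[(N-1)/4]$. By Theorem 2.1(a) and (B),

$$
N(e_{N-1}-e_N)\le16a_n\preceq\frac{\sigma(\log N)}{\log N}\asymp\frac{e_N}{\log N}.\qquad\square
$$
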